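# Lie algebras of finite coclass in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of infinite-dimensional residually nilpotent Lie algebras of finite coclass over any field of characteristic zero. No grading is assumed. Modulo a finite-dimensional ideal, the completion of such an algebra is either metabelian or an open subalgebra of $x^2F[[x]]\,d/dx$. We list all complete algebras of maximal class, and we prove Millionshchikov's conjecture on graded Lie algebras of maximal class.

## 1. Introduction

Throughout, $F$ is a field of characteristic zero. Let $L$ be an infinite-dimensional Lie algebra over $F$ whose lower central series $\gamma_i=\gamma_i(L)$ has zero intersection. Its *coclass* is $\sum_{i\ge1}(\dim\gamma_i/\gamma_{i+1}-1)$, and $L$ has *maximal class* if the coclass is $1$. Put $\hat L=\varprojlim L/\gamma_i$.

Let $W$ be the Witt algebra, with basis $e_j=x^{j+1}d/dx$ $(j\in\mathbb Z)$ and brackets $[e_i,e_j]=(j-i)e_{i+j}$. Let $W_{\ge m}$ be the span of the $e_j$ with $j\ge m$, and let $\hat W_{\ge m}=x^{m+1}F[[x]]\,d/dx$. The standard graded algebras of maximal class are as follows; here $n\ge2$ and unlisted brackets vanish.

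* $\mathfrak m_0$ has basis $z,u_0,u_1,\dots$, with $[z,u_i]=u_{i+1}$.
* $\mathfrak m_n$ has in addition $[u_0,u_i]=u_{i+n}$ for $i\ge1$, with $\deg z=1$ and $\deg u_0=n$.
* $W^n=Fe_1\oplus W_{\ge n}$.

### Previous results

Vergne [V] proved that $\mathfrak m_0$ is the only graded algebra of maximal class generated in degree $1$. Shalev and Zelmanov [SZ] proved analogues of the coclass conjectures for graded algebras generated in degree $1$. Fialowski [F], and later Shalev and Zelmanov [SZ], classified the graded algebras of maximal class with one-dimensional components in all positive degrees.

Millionshchikov [M] conjectured that a graded algebra of maximal class with one-dimensional components in degrees $1,n,n+1,\dots$ is $\mathfrak m_0$, $\mathfrak m_n$ or $W^n$; see [BKT, §3]. Barron, Kerner and Tvalavadze [BKT] proved this for $n=3$, and for general $n$ under a vanishing hypothesis that forces $\mathfrak m_0$. They also report computer calculations of Vaughan-Lee for $n=3,4$. Tvalavadze [T] treated algebras with polynomial structure constants. For positive characteristic see [CV, MU].

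Without a grading, Millionshchikov [M] described the algebras of maximal class by an infinite system of quadratic equations. The metabelian solutions are classical [B]. Whether there are insoluble algebras of maximal class other than the $W^n$ is recorded as open in [BKT, §3].

### New results

**Theorem A.** *If $L$ has finite coclass, then exactly one of the following holds.*

(a) *Some $\gamma_m(L)$ is abelian, and $L''$ is finite-dimensional.*

(b) *There is a homomorphism $\hat L\to\hat W_{\ge1}$ with finite-dimensional kernel whose image contains some $\hat W_{\ge N}$.*

**Theorem B.** *If $L$ has maximal class, then $\hat L$ is isomorphic to one of the following.*

* *$M_f=Fz\oplus Fy\oplus F[[t]]$ with $f\in t^2F[[t]]$. Here $F[[t]]$ is an abelian ideal, $[z,y]=1$, and $[z,h]=th$, $[y,h]=fh$ for $h\in F[[t]]$.*
* *$W(n,\alpha)=F(e_1+\alpha e_2)\oplus\hat W_{\ge n}$ with $n\ge2$ and $\alpha\in\{0,1\}$.*

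*The $W(n,\alpha)$ are pairwise non-isomorphic, except that $W(2,0)=W(2,1)$.*

**Theorem C.** *A positively graded Lie algebra of maximal class is isomorphic, as a graded algebra, either to $\mathfrak m_0$ with some positive degrees assigned to $z$ and $u_0$, or to $\mathfrak m_n$ or $W^n$ with all degrees multiplied by a constant. In particular, Millionshchikov's conjecture holds for every $n$.*

### Method

We build on the method of Caranti and Vaughan-Lee [CV]. In odd characteristic they encode an algebra by one sequence of structure constants. The Jacobi identity confines the nonzero terms to short windows, which gives their theory of *constituents*. In their main case they adjoin a derivation of degree $1$ and reduce to an algebra generated in degree $1$.

We apply the window argument to the *poles* of limits of the sequence (Lemma 2.4). A window of poles forces a linear recurrence, whose asymptotics produce the Witt algebra. When there are neither poles nor branchings, we construct the missing derivation of degree $1$ (Lemma 2.5). Sections 3 and 4 remove the grading.

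We quote four classical results.

**(Q1)** [V] An infinite-dimensional graded Lie algebra over $F$, generated in degree $1$ and with components of dimensions $2,1,1,\dots$, is $\mathfrak m_0$.

**(Q2)** [BT, PS] Let $M(k)=1+O(1/k)$ be a matrix of complex rational functions. Then the entries of any solution of $Y(k+1)=M(k)Y(k)$ have asymptotic expansions as $k\to+\infty$. These are finite sums of series $k^\nu(\log k)^m f(1/k)$, with $\nu\in\mathbb C$, $m\in\mathbb Z_{\ge0}$ and $f$ a formal power series.

**(Q3)** [G] For $m,q\ge1$, one has $\dim H_q(W_{\ge m},F)=\binom{m+q-1}{q}+\binom{m+q-2}{q-1}$.

**(Q4)** (Kac determinant formula [KR]) The Virasoro Verma module of central charge $0$ and highest weight $h$ is irreducible unless $h=((3p-2q)^2-1)/24$ for positive integers $p,q$. In particular it is irreducible for every negative rational $h\ne-1/24$.

## 2. Algebras of type $n$

Fix $n\ge2$. In this section $L$ has *type $n$*: it has a basis $z,u_0,u_1,\dots$ with $\deg z=1$, $\deg u_i=n+i$, and
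$$[z,u_i]=u_{i+1},\qquad [u_i,u_j]=c_{ij}u_{i+j+n}.$$

**Theorem 2.1.** *As a graded algebra, $L$ is isomorphic to $\mathfrak m_0$, $\mathfrak m_n$ or $W^n$.*

For a sequence $a$, write $(Sa)(k)=a(k+1)$, $\Delta=1-S$ and $a_i=\Delta^ia$. Put $b(k)=c_{0k}$. Since $\operatorname{ad}z$ is a derivation, $c_{ik}=c_{i+1,k}+c_{i,k+1}$. Hence $c_{ik}=b_i(k)$.

Let $K\supseteq F$ be a field and let $a:\mathbb Z\to K$. The rules $zv_k=v_{k+1}$ and $u_iv_k=a_i(k)v_{k+i+n}$ define an $L$-module exactly when
$$a_j(k)\,a_i(k+j+n)-a_i(k)\,a_j(k+i+n)=c_{ij}\,a_{i+j+n}(k)\tag{J}$$
for all $i,j\ge0$ and $k\in\mathbb Z$. We then call $a$ a *solution*. Translates of a solution are solutions. So is $k\mapsto(-1)^{n+1}a(-k)$, which comes from the graded dual module. The sequence $b$ satisfies (J) for $k\ge0$.

Call $b$ *recurrent* if $p(S)b$ is eventually zero for some nonzero polynomial $p$.

**Lemma 2.2.** *If $b$ is recurrent, then $L$ is $\mathfrak m_0$ or $\mathfrak m_n$.*

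*Proof.* The $c_{ij}$ generate a countable field, which we embed in $\mathbb C$. Define a linear functional on $\mathbb C[X]$ by $\varphi(X^k)=b(k)$. Then $c_{ik}=\varphi((1-X)^iX^k)$, and antisymmetry gives $\varphi(h(1-X))=-\varphi(h)$.

Since $\varphi$ kills a nonzero ideal, it is a sum of nonzero functionals $h\mapsto\sum_r\lambda_rh^{(r)}(\rho)$, with $\rho$ running over a finite set $\Sigma$. By antisymmetry, $\Sigma=1-\Sigma$. Put $\Omega=\Sigma\setminus\{0,1\}$. For large $i,k$,
$$c_{ik}=\sum_{\rho\in\Omega}p_\rho(i,k)(1-\rho)^i\rho^k,\qquad b(k)=\sum_{\sigma\in\Sigma\setminus\{0\}}q_\sigma(k)\sigma^k,$$
with nonzero polynomials $p_\rho,q_\sigma$. A special case of (J) is
$$c_{ik}\,b(k+i+n)-b(k)\,c_{i,k+n}=b(i)\,c_{i+n,k}.\tag{1}$$
The exponentials $\alpha^i\beta^k$ in the three products have, respectively,
$$(\alpha,\beta)=((1-\rho)\sigma,\rho\sigma),\qquad(1-\rho,\rho\sigma),\qquad((1-\rho)\sigma,\rho).$$
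The first pair determines $(\rho,\sigma)$, so there is no cancellation within the first product. Taking $\sigma=\rho$, we see that each $\rho\in\Omega$ satisfies one of the following:

* (i) $\rho^2\in\Omega$;
* (ii) $\rho^2=\rho'\sigma'$ and $(1-\rho)\rho=1-\rho'$ for some $\rho'\in\Omega$ and $\sigma'\in\Omega\cup\{1\}$.

Suppose the largest modulus in $\Omega$ is $R>1$. Among the elements of modulus $R$, choose $\rho$ with $|1-\rho|$ maximal. Then (i) fails, and (ii) gives $|\rho'|=R$ and $|1-\rho'|=R|1-\rho|$, a contradiction. The same argument with minima excludes moduli less than $1$. Since $\Omega=1-\Omega$, we get $\Omega\subseteq\{e^{\pm\pi\sqrt{-1}/3}\}$. For these two numbers both (i) and (ii) fail. Hence $\Omega$ is empty.

If $\varphi=0$, then $L=\mathfrak m_0$. Otherwise $\Sigma=\{0,1\}$, and $b$ is eventually a nonzero polynomial, of degree $d$ say. Equation (1) with $i=d$ gives $b(k+d+n)=b(k)$ for large $k$, so $d=0$. By antisymmetry, $\varphi(h)=\lambda(h(1)-h(0))$ with $\lambda=c_{01}\neq 0$. Thus $L\cong\mathfrak m_n$. ∎

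**For the rest of this section, $b$ is not recurrent.** In particular, no $b_i$ is eventually zero.

A *tail* of $L$ is the span of the $u_i$ with $i\ge m$, for some $m$. Consider homogeneous maps $u_k\mapsto f(k)u_{k+d}$, with $d\in\mathbb Z$, that satisfy the Leibniz rule on some tail. Identify two such maps if they agree on a tail. They span a $\mathbb Z$-graded Lie algebra $\mathfrak D$, and $\operatorname{ad}$ embeds $L$ in $\mathfrak D$. Put $t=\operatorname{ad}z$.

**Lemma 2.3.** *The map $\operatorname{ad}t$ is injective on $\mathfrak D_d$ for $d\ge2$.*

*Proof.* A nonzero element of the kernel is a multiple of $u_k\mapsto u_{k+d}$. The Leibniz rule gives $c_{ik}=c_{i+d,k}+c_{i,k+d}$ for large $i,k$. So $(1-(1-S)^d-S^d)\Delta^ib$ is eventually zero. This polynomial in $S$ is nonzero because $d\ge2$, so $b$ is recurrent, a contradiction. ∎

The following condition is central to the proof.

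**(★)** There are a field $K\supseteq F$, a $K$-valued sequence $g$ defined for large arguments, and polynomials $P_0,P_1,P_2$ over $K$ of degrees exactly $0,1,2$, such that
$$P_r(j)\,g_i(j-r)-P_r(i)\,g_j(i-r)=c_{ij}\,P_r(i+j+n)$$
for $r=0,1,2$ and all large $i,j$.

**Lemma 2.4.** *Condition (★) holds in each of the following situations.*

(i) *Two solutions over the same field agree for $k>0$ and differ at $0$.*

(ii) *There are a solution $a$ over $K$ and a valuation ring $\mathcal O\supseteq F$ of $K$ with $a(k)\in\mathcal O$ for $k>0$ and $a(0)\notin\mathcal O$.*

*The same is true with $k<0$ in place of $k>0$.*

*Proof.* The last sentence follows by passing to dual modules. We use the following observation. If a sequence $p$ vanishes beyond $k_0$ and $p(k_0)\ne0$, then for $r\ge0$
$$p_i(k_0-r)=\sum_{l=0}^r(-1)^l\binom il\,p(k_0-r+l)\tag{2}$$
is a polynomial in $i$ of degree exactly $r$.

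(i) Let the solutions be $a,a'$, and put $p=a'-a$. Subtract their equations (J) at $k=-r$. This gives (★) with $P_r(i)=p_i(-r)$ and $g(k)=a(k+n)$.

(ii) Write the valuation multiplicatively. For $k\le0$ put $\mu(k)=\max_{l\ge k}|a(l)|$, so that $\mu(k)>1$. Then $|a_j(k)|\le\mu(k)$ for all $j$. Equality holds for large $j$: divide $a|_{[k,\infty)}$ by an element of value $\mu(k)$, reduce to the residue field, and apply (2).

Now take $i=0$, $k\le-n$ and $j$ large in (J). Since $|a(k+j+n)|\le1$ and $|c_{0j}|\le1$, we get
$$|a(k)|\,\mu(k+n)\le\mu(k).$$
Thus $|a(k)|<\mu(k)$, and so $\mu(k)=\mu(k+1)$ for all $k\le-n$. Therefore $|a|$ attains its maximum over $\mathbb Z$ in the window $-n<k\le0$.

Let $k_0$ be the last index where the maximum is attained. Let $p$ be the reduction of $a/a(k_0)$, and for large $k$ let $g(k)$ be the reduction of $a(k+k_0+n)$. Divide (J) at $k=k_0-r$ by $a(k_0)$ and reduce. This gives (★) with $P_r(i)=p_i(k_0-r)$. ∎

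**Lemma 2.5.** *Condition (★) holds.*

*Proof.* Suppose it fails. Then none of the situations in Lemma 2.4 occurs.

*Step 1: some solution over $\bar F$ agrees with $b$ for all large $k$.*

Work in the ring of $F$-valued sequences modulo those that are eventually zero. For $k\in\mathbb Z$ let $X_k$ be the class of $N\mapsto b(N+k)$, and put $R=F[X_k:k\in\mathbb Z]$. The shift $X_k\mapsto X_{k+1}$ is an automorphism of $R$. Any $F$-homomorphism from $R$ to a field sends $(X_k)$ to a solution, which we call a *limit solution*.

By the valuative criterion, an element of $R$ is integral over a subring $R'$ if, for every homomorphism from $R$ to a field, its image lies in every valuation ring containing the image of $R'$. Since situation (ii) does not occur, $X_0$ is integral over $F[X_k:k>0]$ and over $F[X_k:k<0]$. Each integral equation involves only finitely many $X_k$. By shifting and transitivity, $R$ is integral over $R_0=F[X_0,\dots,X_m]$ for all large $m$.

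Since situation (i) does not occur, $X_0\otimes1-1\otimes X_0$ lies in every prime of $R\otimes_FR$ that contains all $X_k\otimes1-1\otimes X_k$ with $k<0$. It therefore lies in the radical of the ideal generated by finitely many of these. Enlarging $m$, we conclude that two limit solutions which agree at $m$ consecutive indices agree at all later indices.

Let $\mathfrak a_N$ be the ideal of polynomials in $m+1$ variables that vanish at $(b(N'),\dots,b(N'+m))$ for all $N'\ge N$. These ideals increase with $N$, so they stabilize at some $N_0$. Thus for $N\ge N_0$ the rule $X_k\mapsto b(N+k)$ defines a homomorphism $R_0\to F$. By integrality it extends to $R\to\bar F$.

After translating, we obtain a limit solution $a^{(N)}$ that agrees with $b$ on $[N,N+m]$. The solutions $a^{(N)}$ and $a^{(N+1)}$ agree on $[N+1,N+m]$, hence on $[N+1,\infty)$. So $a=a^{(N_0)}$ agrees with $b$ on $[N_0,\infty)$.

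*Step 2: adjoining a derivation of degree $1$.*

Extend scalars to $\bar F$. Let $M$ be the module defined by $a$, and identify $v_k$ with $u_k$ for $k\ge N_0$. For homogeneous $v\in M$, the rule $D_v(u)=-uv$, for $u$ of large degree, defines an element of $\mathfrak D$. The module axioms give the Leibniz rule, and also $[\operatorname{ad}w,D_v]=D_{wv}$ for $w\in L$.

Put $y_j=D_{v_{j-n}}\in\mathfrak D_j$. Then $[t,y_j]=y_{j+1}$, and $y_j=\operatorname{ad}u_{j-n}$ for large $j$. Hence every $y_j$ is nonzero. Also, $[y_i,y_j]$ is a multiple of $y_{i+j}$ whenever $i$ or $j$ is at least $N_0+n$.

Let $i,j\ge1$. For large $r$, the Leibniz rule shows that $(\operatorname{ad}t)^r[y_i,y_j]$ is a multiple of $y_{i+j+r}$. By Lemma 2.3, $[y_i,y_j]$ is a multiple of $y_{i+j}$.

Thus $t,y_1,y_2,\dots$ span an algebra as in (Q1), so its derived algebra is abelian. This forces $c_{ij}=0$ for all large $i,j$. Hence $b$ is recurrent, a contradiction. ∎

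**Lemma 2.6.** *$L\cong W^n$.*

*Proof.* Embed in $\mathbb C$ the countable field generated by the $c_{ij}$ and the data of (★). We may take the $P_r$ monic. Below, $O(j^{-r})$ denotes a rational function of $j$, or a matrix of rational functions, vanishing to order at least $r$ at infinity.

*Step 1: a linear recurrence.* Fix a large $i$, and put $A(j)=g_i(j)$ and $B(j)=g_j(i-2)$. Since $g_j(k+1)=g_j(k)-g_{j+1}(k)$, we have $g_j(i-1)=\Delta B(j)$ and $g_j(i)=\Delta^2B(j)$. So (★) reads
$$b_i(j)=A(j)-\Delta^2B(j)=\alpha_1A(j-1)-\beta_1\Delta B(j)=\alpha_2A(j-2)-\beta_2B(j),\tag{3}$$
where $\alpha_r=1+O(1/j)$ and $\beta_r=O(j^{-r})$.

Put $Y(j)=(A(j-2),\ \Delta B(j),\ B(j)/j)^T$. The last equality in (3) gives
$$A(j-1)-A(j-2)=O(1/j)Y(j).$$
The middle equality then gives
$$\Delta^2B(j)=O(1/j)Y(j+1)+O(1/j)Y(j).$$
Finally, $B(j+1)/(j+1)-B(j)/j=-(\Delta B(j)+B(j)/j)/(j+1)$. Together these show that
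$$Y(j+1)=(1+O(1/j))\,Y(j)\quad\text{for large }j.$$

*Step 2: asymptotic expansions.* Let $\mathcal O_\infty$ be the Noetherian ring of rational functions regular at infinity. Let $\Lambda$ be the $\mathcal O_\infty$-span of the entries of $Y$, modulo eventually zero sequences. It is stable under $j\Delta$ and contains $b_i$, so it contains $b_l$ for all $l\ge i$. By (Q2), every element of $\Lambda$ has an asymptotic expansion. These expansions are unique and respect products and shifts.

A nonzero $y\in\Lambda$ has nonzero expansion. To see this, note that the sequences $(j\Delta)^ry$ span a finitely generated submodule stable under $j\Delta$. A vector $Y'$ of generators satisfies $\|Y'(j+1)\|\ge(1-C/j)\|Y'(j)\|$ for some $C$ and all large $j$. So $Y'$ cannot decay faster than every power of $j$, as it would if $y$ had zero expansion.

*Step 3: leading terms.* Write $k$ for the variable, and order the monomials $k^\nu(\log k)^m$ lexicographically by $(\operatorname{Re}\nu,\operatorname{Im}\nu,m)$. Each application of $\Delta$ lowers the real part of the leading exponent by at least $1$, so this real part eventually becomes negative. Hence there are $\nu,m$ such that, for all large $j$, the leading term of $b_j$ is
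$$\kappa_j\,k^{\nu-j}(\log k)^m,\qquad\kappa_{j+1}=(j-\nu)\kappa_j\ne0.$$

Take $a=b$ and large distinct $i,j$ in (J). The left side equals $b_j\cdot(S^{j+n}-1)b_i-b_i\cdot(S^{i+n}-1)b_j$. Its expansion is
$$(j-i)(\nu+n)\,\kappa_i\kappa_j\,k^{2\nu-i-j-1}(\log k)^{2m}+\text{lower terms}.$$
The expansion of the right side is
$$c_{ij}\left(\kappa_{i+j+n}\,k^{\nu-i-j-n}(\log k)^m+\text{lower terms}\right).$$
If $\nu=-n$, the displayed monomial on the right exceeds every monomial on the left. Then $c_{ij}=0$ for all large $i,j$, which is impossible. So $\nu\ne-n$, and comparing leading terms gives
$$\nu=1-n,\qquad m=0,\qquad c_{ij}\kappa_{i+j+n}=(j-i)\kappa_i\kappa_j.$$

Thus $\kappa_j=\kappa\,(j+n-2)!$ for large $j$, and the last equation shows $\kappa\in F^\times$. Use this formula to define $\kappa_j$ for all $j\ge0$. The rule $u_j/\kappa_j\mapsto e_{j+n}$ identifies a tail of $L$ with a tail of $W^n$, and it identifies $t$ with $\operatorname{ad}e_1$.

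For $j\ge0$ put $D_j=\operatorname{ad}(u_j/\kappa_j)-\operatorname{ad}e_{j+n}\in\mathfrak D_{j+n}$. Then $[t,D_j]=(j+n-1)D_{j+1}$, and $D_j=0$ for large $j$. By Lemma 2.3, every $D_j$ is zero. So $L$ and $W^n$ embed in $\mathfrak D$ with the same image. ∎

Lemmas 2.2 and 2.6 prove Theorem 2.1.

## 3. Rigidity of the tails of the Witt algebra

Let $H^q(m,s)$ be the cohomology of $W_{\ge m}$ with coefficients in $W$, computed with cochains that raise degree by exactly $s$.

**Proposition 3.1.** *$H^1(m,s)=H^2(m,s)=0$ for all $m\ge1$ and $s>0$.*

*Proof.* Let $q\in\{1,2\}$. The components of $W$ are one-dimensional. Computing with a minimal graded free resolution of the trivial module, and using (Q3), we get
$$\dim H^q(m,s)\le\dim H_q(W_{\ge m},F)\le2m^2\qquad\text{for all }s\in\mathbb Z.\tag{4}$$

Let $\mathcal H^q=\bigoplus_s\varinjlim_mH^q(m,s)$, the limit being taken under restriction. This is the cohomology of the complex spanned by homogeneous cochains on $W$, modulo the cochains that vanish on some $W_{\ge m}$. The latter form a $W$-stable subcomplex. So $\mathcal H^q$ is a $W$-module, and $e_0$ acts as $s$ on the summand indexed by $s$.

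Suppose $v\in H^q(m,s)$, with $s>0$, has nonzero image in $\mathcal H^q$. Enlarge $m$ so that $m\ne24s$. By Cartan's homotopy formula, $W_{\ge m}$ kills $v$. The elements $\ell_j=-e_{mj}/m$ satisfy $[\ell_i,\ell_j]=(i-j)\ell_{i+j}$. For this copy of the Witt algebra, the image of $v$ is a highest weight vector of weight $-s/m$. By (Q4) it generates a full Verma module.

Hence the vectors $\ell_{-j_1}\cdots\ell_{-j_r}v$, indexed by the partitions $(j_1,\dots,j_r)$ of an integer $D$, are linearly independent. They all lie in the image of $H^q(m+mD,\,s-mD)$. The partition function grows faster than any polynomial, which contradicts (4).

So every cocycle of positive degree becomes a coboundary on some smaller tail. Let $\omega$ be such a cocycle on $W_{\ge m}$. After subtracting a coboundary, we may assume that its restriction to $J=W_{\ge m'}$ is zero. Note that every tail has zero centralizer in $W$.

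If $q=1$, the cocycle identity gives $[J,\omega(a)]=0$ for all $a$. So $\omega=0$.

If $q=2$, then for $m\le i<m'$ the map $\omega(e_i,\cdot)$ is a $1$-cocycle on $J$ of degree $s+i>0$. So there are a tail $J'\subseteq J$ and elements $w_i\in Fe_{s+i}$ with $\omega(e_i,c)=[w_i,c]$ for $c\in J'$. Subtract the coboundary of the cochain that sends these $e_i$ to $w_i$ and vanishes on $J$. Now $\omega$ vanishes whenever one argument lies in $J'$. The cocycle identity gives $[J',\omega(a,a')]=0$ for all $a,a'$. So $\omega=0$. ∎

**Corollary 3.2.** *Let $N\ge1$.*

(i) *A complete filtered Lie algebra with associated graded algebra $W_{\ge N}$ is isomorphic to $\hat W_{\ge N}$ as a filtered algebra.*

(ii) *A derivation of $\hat W_{\ge N}$ that strictly raises the filtration equals $\operatorname{ad}w$ for a unique $w\in\hat W_{\ge1}$.*

*Proof.* (i) Write the bracket as the Witt bracket plus terms of positive degree. The lowest such term, of degree $s$ say, is a $2$-cocycle. It is therefore the coboundary of a map $\eta$ of degree $s$, and $\eta$ preserves $W_{\ge N}$. Transporting the bracket by $1+\eta$ removes this term. The successive changes converge.

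(ii) Each homogeneous component of the derivation is a $1$-cocycle of positive degree. ∎

## 4. Proof of Theorem A

The alternatives are exclusive, since $\hat L$ is soluble in (a) and insoluble in (b).

Let $G_i$ be the kernel of $\hat L\to L/\gamma_i$. For large $i$ we have $\dim G_i/G_{i+1}=1$, and
$$C_i=\{y\in L/\gamma_2:[y,G_i]\subseteq G_{i+2}\}$$
is a hyperplane. For now, assume that some $z\in L$ lies outside $C_i$ for all large $i$. We remove this assumption in §4.4.

Choose a large $s\ge2$ and $u_0\in G_s\setminus G_{s+1}$, and put $u_i=(\operatorname{ad}z)^iu_0$. Identify $G_s$ with $F[[t]]$ by $u_i=t^i$, so that $\operatorname{ad}z$ is multiplication by $t$. Write $\partial=d/dt$. Put
$$I_m=t^mF[[t]],\qquad\delta_m=\min_{i,j\ge m}\big(\operatorname{ord}[u_i,u_j]-i-j\big),\qquad n_m=m+\delta_m.$$
Then $s\le\delta_m\le\infty$.

If $\delta_m$ is finite, give $z$ degree $1$ and $u_i$ degree $i+\delta_m$ for $i\geq m$. This filters the Lie algebra $Fz\oplus I_m$. The associated graded algebra has type $n_m$ and is not $\mathfrak m_0$. By Theorem 2.1 it is $W^{n_m}$ or $\mathfrak m_{n_m}$. So there are three cases.

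### 4.1. Some $\delta_m$ is infinite

Then $I_m=G_{s+m}$ is abelian, and the nilpotent algebra $\hat L/I_m$ acts continuously on $I_m\cong F[[t]]$. Each operator that arises is killed by a power of $\operatorname{ad}t$, so it is a differential operator.

Suppose one of them has positive order. Taking commutators with $t$, we obtain an operator $T=f\partial+g$ in the image, with $0\ne f=[T,t]\in t^2F[[t]]$. Then $(\operatorname{ad}T)^rt$ is multiplication by $(f\partial)^r(t)$, which is nonzero for all $r$. This contradicts nilpotency.

So every $y$ acts as multiplication by a series $f_y$. Hence $L'$ centralizes $\gamma_{s+m}$, which has finite codimension. Therefore $L''$ is finite-dimensional, and (a) holds. Moreover $C_i=\{y:f_y\in t^2F[[t]]\}$ for all large $i$.

### 4.2. Some graded algebra is $W^{n_m}$

By Corollary 3.2(i), $I_m\cong\hat W_{\ge n_m}$. By Corollary 3.2(ii), the adjoint action on $I_m$ defines a homomorphism $\Phi:\hat L\to\hat W_{\ge1}$ extending this isomorphism. Its kernel meets $I_m$ trivially, so it is finite-dimensional. Thus (b) holds. Moreover $C_i=\{y:\Phi(y)\in\hat W_{\ge2}\}$ for all large $i$.

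### 4.3. Every graded algebra is $\mathfrak m_{n_m}$

We show that this case is impossible. Here $\delta_{i+1}>\delta_i$, so $n_{i+1}\ge n_i+2$. There are also scalars $\lambda_i\ne0$ with
$$[u_i,u_j]=\lambda_iu_{j+n_i}+\text{higher terms}\qquad(j>i).$$
Rescale $u_0$ so that $\lambda_0=1$, and put $n=n_0\ge2$.

*Step 1: differential operators.* Write $[u_0,u_k]=\sum_df_d(k)u_{k+d}$. Then $[u_i,u_k]=\sum_d(\Delta^if_d)(k)u_{k+d+i}$. Hence $\Delta^if_d$ is eventually zero when $d<\delta_i$. Since $\delta_i\to\infty$, each $f_d$ eventually agrees with a polynomial $p_d$.

Define continuous operators on $F[[t]]$ by $U_0t^k=\sum_dp_d(k)t^{k+d}$ and $U_{i+1}=[t,U_i]$. Each homogeneous component of $U_i$ has a coefficient that is polynomial in $k$, and it agrees with the corresponding component of $\operatorname{ad}u_i$ for large $k$. A polynomial identity that holds for large $k$ holds for all $k$. Therefore $U_i=\lambda_it^{n_i}+(\text{terms of higher degree})$, and
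$$[U_i,U_j]=\lambda_iU_{j+n_i}+\sum_{r>j+n_i}\mu_{ijr}U_r\qquad(j>i)\tag{5}$$
for some $\mu_{ijr}\in F$.

Expand $U_0$ in powers of $\partial$ and commute with $t$. This gives
$$U_i=\sum_{l\ge0}\frac{(-1)^l}{l!}\,h_{i+l}(t)\,\partial^l,\qquad h_i=U_i(1)=\lambda_it^{n_i}+\cdots.$$

Apply (5) to the function $1$. The left side becomes
$$\sum_{l\ge1}\frac{(-1)^l}{l!}h_{i+l}h_j^{(l)}-\sum_{l\ge1}\frac{(-1)^l}{l!}h_{j+l}h_i^{(l)}.$$
In each sum, the term $l=1$ has strictly the smallest order. The right side has order
$$n_{j+n_i}\ge n_{j+1}+2(n_i-1)>n_{j+1}+n_i-1.$$
So the leading terms of the two sums cancel:
$$\lambda_{i+1}\lambda_jn_j\,t^{n_{i+1}+n_j-1}=\lambda_{j+1}\lambda_in_i\,t^{n_{j+1}+n_i-1}.$$
Consequently there are an integer $\rho\ge2$ and a scalar $\kappa\ne0$ with
$$n_i=n+\rho i,\qquad\lambda_{i+1}=\kappa\,n_i\lambda_i.\tag{6}$$

*Step 2: symbols.* Let $\mathcal R$ be the algebra of all series $\sum_{w,l\ge0}\alpha_{wl}\,t^{w+\rho l}\partial^l$. Give $t^{w+\rho l}\partial^l$ *weight* $w$ and *symbol* $t^w\xi^l$. The weight and symbol of a nonzero series are those of its part of lowest weight.

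By the Leibniz rule, $\mathcal R$ is a complete filtered algebra whose associated graded algebra is the commutative ring $F[[\xi]][t]$. The commutator of elements of weights $w,w'$ has weight at least $w+w'+\rho-1$. Its part of that weight is the bracket of their symbols,
$$\{f,g\}=t^\rho(f_\xi g_t-f_tg_\xi).$$
The operator $U_i$ has symbol $\sigma_i=t^{n_i}E_i(\xi)$, with $E_i(0)=\lambda_i$.

As in Schur's treatment of commuting differential operators, we extract a root. By successive approximation there is $Q\in\mathcal R$ with $Q^n=U_0$ and symbol $\pi=tE_0^{1/n}$, where $E_0^{1/n}$ has constant term $1$.

Since $Q^r(1)=t^r+\cdots$, we can write
$$U_j=\phi_j(Q)+V_j,\qquad V_j(1)=0,$$
where $\phi_j=\lambda_jX^{n_j}+\cdots$ is a power series.

Let $j\ge1$. Then $[U_0,V_j]=[U_0,U_j]$, which has symbol $\sigma_{j+n}$ by (5). So $V_j\ne0$. Its symbol has the form $v_j=t^wE(\xi)$, and $E(0)=0$ because $V_j(1)=0$. The bracket
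$$\{\sigma_0,v_j\}=t^{n+w+\rho-1}(wE_0'E-nE_0E')$$
is nonzero, as its lowest term in $\xi$ shows. Therefore
$$\{\pi^n,v_j\}=\sigma_{j+n},\qquad w=n_j+(\rho-1)(n-1)>n_j.\tag{7}$$

*Step 3: the contradiction.* For $1\le i<j$,
$$[U_i,U_j]=[\phi_i(Q),V_j]-[\phi_j(Q),V_i]+[V_i,V_j].$$
By (7), the first two terms on the right have weight at least $w_0=n_i+n_j+(\rho-1)n$, and the third has weight greater than $w_0$. By (5) and (6), the left side has weight $n_i+n_j+(\rho-1)n_i>w_0$. Hence
$$\{\lambda_i\pi^{n_i},v_j\}=\{\lambda_j\pi^{n_j},v_i\}.$$
By (7), this says $\lambda_in_i\pi^{n_i-n}\sigma_{j+n}=\lambda_jn_j\pi^{n_j-n}\sigma_{i+n}$. Setting $\xi=0$ shows that
$$\frac{\lambda_{j+n}}{n_j\lambda_j}=\kappa^n\,n_{j+1}n_{j+2}\cdots n_{j+n-1}$$
is independent of $j\ge1$. This is false, because $n\ge2$ and the positive integers $n_j$ increase strictly.

### 4.4. Existence of $z$

Let $F'\supseteq F$ be an uncountable field. A finite-dimensional $F'$-space is not a countable union of hyperplanes, so a suitable $z$ exists for $L\otimes F'$. By §§4.1–4.3, the hyperplanes $C_i\otimes F'$ are eventually constant. So the $C_i$ are eventually constant, and a suitable $z$ exists in $L$. This proves Theorem A. ∎

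## 5. Maximal class

*Proof of Theorem B.* A central element in $G_i\setminus G_{i+1}$ would force $G_{i+1}=G_{i+2}$. So $L$ and $\hat L$ have trivial centre. A nonzero finite-dimensional ideal would meet the centre, so neither algebra has one.

In case (a) of Theorem A, it follows that $L''=0$. Then $\bigoplus_{i\ge2}G_i/G_{i+1}$ is a cyclic graded module over the symmetric algebra of the two-dimensional space $L/\gamma_2$, and its components are one-dimensional. Its annihilator is therefore generated by one linear form. Choose $y\in L$ representing this form, and choose $z$ so that $z,y$ span $L$ modulo $\gamma_2$. Then $G_2=F[[t]]\cdot[z,y]$ with $t=\operatorname{ad}z$. On $G_2$ the operator $\operatorname{ad}y$ commutes with $t$, so it is multiplication by some $f\in t^2F[[t]]$. Thus $\hat L\cong M_f$.

In case (b) we may assume $\hat W_{\ge N}\subseteq\hat L\subseteq\hat W_{\ge1}$. By §4.2 we may also assume $z=e_1+\alpha e_2+\cdots$. Let $n$ be the least degree $\ge2$ of a leading term of an element of $\hat L$. Bracketing with $z$ produces leading terms of all degrees $\ge n$. Hence $\hat L=Fz\oplus\hat W_{\ge n}$.

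The automorphisms $\exp\operatorname{ad}(\mu e_j)$ with $j\ge2$ successively remove the terms $e_3,\dots,e_{n-1}$ from $z$. Rescaling $x$ and $z$ then makes $\alpha\in\{0,1\}$. Thus $\hat L\cong W(n,\alpha)$.

In $W(n,\alpha)$ we have $\gamma_i=\hat W_{\ge n+i-1}$ for $i\ge2$. So $[\gamma_2,\gamma_2]$ lies in $\gamma_{n+4}$ but not in $\gamma_{n+5}$, and $n$ is an isomorphism invariant.

The algebra $W(n,0)$ has a derivation, namely $\operatorname{ad}e_0$, that acts on $\gamma_i/\gamma_{i+1}$ as $n+i-1$ for all $i\ge2$. Suppose $W(n,1)$ has such a derivation. By Corollary 3.2(ii), it equals $\operatorname{ad}(e_0+w)$ on $\gamma_2$ for some $w\in\hat W_{\ge1}$. Since $\gamma_2$ has zero centralizer in $\hat W_{\ge1}$, the same formula holds on all of $W(n,1)$. But $[e_0+w,\,e_1+e_2]=e_1+2e_2+\cdots$, which does not lie in $W(n,1)$ when $n\ge3$. ∎

*Proof of Theorem C.* The algebra $L$ has two homogeneous generators. In every algebra of Theorem B, the subspaces $C_i$ with $i\ge2$ all coincide. So one of the generators, say $z$, lies outside all of them. Let $u_0$ be the other generator, and put $u_i=(\operatorname{ad}z)^iu_0$. Then $z,u_0,u_1,\dots$ is a homogeneous basis of $L$.

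If the $u_i$ commute, then $L=\mathfrak m_0$. Otherwise, comparing degrees in a nonzero bracket $[u_i,u_j]$ shows that $\deg u_0=n\deg z$ for some integer $n\geq 1$. Divide all degrees by $\deg z$. Then apply (Q1) if $n=1$, and Theorem 2.1 if $n\ge2$. ∎
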